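\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}
\newtheorem{Theorem}{Theorem}
\newtheorem{Problem}{Problem}
\newtheorem{Lemma}{Lemma}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\lie}{\mathfrak l}
\newcommand{\lh}{\mathfrak h}
\newcommand{\lm}{\mathfrak m}
\newcommand{\lz}{\mathfrak z}

\title{Constructing Chevalley Bases from Random Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a simple proof of the theorem of Magaard and Wilson that a Chevalley
basis of a Chevalley Lie algebra of rank $l$ and dimension $d$, over a field
of order $q$ and characteristic at least $5$, can be found in $O(ld^3\log q)$
field operations. The algorithm repeats one step: find a root and pass to the
centralizer of its coroot. It never identifies a Dynkin type, and it treats
simple and non-simple algebras alike. Its random choices turn out to be
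exactly equivalent to sampling from a uniformly random maximal torus.
\end{abstract}

\section{Introduction}

Once a split Cartan subalgebra is known, a Chevalley basis is obtained by
finding its root spaces and scaling a vector in each. Over a finite field few
Cartan subalgebras are split. We shall see, however, that a proportion bounded
away from zero have at least one root defined over the field, and that one
root at a time is enough.

Let $k$ be a field of order $q$ and characteristic $p\ge5$. By a
\emph{Chevalley Lie algebra} of Lie rank $l$ we mean $\lie=\Lie(G)/\lz$, where
$G$ is a split connected reductive $k$-group of rank $l$ and $\lz$ is a
central ideal. This allows every root system and isogeny type, and simple
quotients such as $\mathfrak{psl}_p$. A \emph{split Cartan subalgebra} is the
image $\lh$ of $\Lie(T)$ for a split maximal torus $T$. Let $\Phi$ be the root
system of $T$, and $h_\alpha\in\lh$ the element given by the coroot
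$\alpha^\vee$. By Chevalley's theorem \cite[Chapter 4]{Carter} there are root
vectors $e_\alpha$ with
\begin{equation}\label{chev}
[e_\alpha,e_{-\alpha}]=h_\alpha,\quad
[h_\alpha,e_\beta]=\langle\beta,\alpha^\vee\rangle e_\beta,\quad
[e_\alpha,e_\beta]=\pm(r_{\alpha\beta}+1)e_{\alpha+\beta}.
\end{equation}
The last relation is for $\alpha+\beta\in\Phi$, and $r_{\alpha\beta}\le2$ is
the largest $r$ with $\beta-r\alpha\in\Phi$. A \emph{Chevalley basis} consists
of such vectors and a basis of $\lh$. For the latter we take a maximal
independent set of the $h_\alpha$ with $\alpha$ simple, and extend it
arbitrarily if $\lie$ is not perfect (compare \cite[Section 4]{MW}).

\begin{Problem}\label{prob}
Given only the structure constants of a Chevalley Lie algebra in some basis,
find a split Cartan subalgebra and a corresponding Chevalley basis.
\end{Problem}

Ryba \cite{Ryba} and Cohen and Murray \cite{CM} gave polynomial-time Las Vegas
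solutions, with bounds involving $l^{11}$ and $l^9$ respectively.
Characteristics $2$ and $3$, which we do not consider, are studied in
\cite{CR,Rooz}. Magaard and Wilson \cite{MW} lowered the exponent to $7$ with
the following theorem.

\begin{Theorem}\label{mainthm}
For Chevalley Lie algebras of Lie rank $l$ and dimension $d$ over a field of
order $q$ and characteristic $p\ge5$, Problem~\ref{prob} is solved by a Las
Vegas algorithm using an expected $O(ld^3\log q)$ field operations.
\end{Theorem}

\noindent
The implied constant is absolute. Comparing two elements of $k$, or drawing
one at random, counts as a field operation.

Their algorithm grows a path in the Dynkin diagram, compares it with a table
of weight space dimensions, and repairs it type by type. Its analysis takes
commutators of random weight vectors to behave at least as well as random
elements, and for non-simple algebras it gives an extra factor $\log d$.
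The proof below needs none of the diagram building or repairs, no assumption
on random commutators, and no extra factor. The classification of root systems
enters only through coarse bounds. The key fact is classical: a reductive
$k$-group has as many maximal $k$-tori as its Lie algebra has nilpotent
elements. Because of this, the distribution we have to understand is given by
a telescoping product (Lemma~\ref{uniform}). We use Strassen multiplication
and precomputation to absorb logarithms; without them the same proof gives
$O(ld^3\log^2d\log q)$.

Several ingredients come from earlier work. Descending through null components
or centralizers to reach a Cartan subalgebra is the method of \cite{GIR,CM}.
Refining eigenspaces until a root space appears is from \cite{MW}, and passing
to the centralizer of the product of two opposite eigenvectors occurs in the
heuristic algorithm of Roozemond \cite{Rooz}. Counting Lie algebra elements
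through tori and Weyl group classes goes back to Lehrer \cite{Lehrer}, and was
applied to this problem in \cite{CM}. Our contribution is to combine these so
that an exact and short analysis is possible.

\section{The main algorithm}\label{algorithm}

We work with lists of independent subspaces $V_\lambda$ of $\lie$, labelled by
tuples $\lambda$ of elements of $k$. Suppose $\ad x$ preserves each
$V_\lambda$. To \emph{refine by $x$} is to replace each $V_\lambda$ by the
generalized eigenspaces $V_{(\lambda,a)}$ of $\ad x$ on it, for the
eigenvalues $a\in k$. The part belonging to eigenvalues outside $k$ is thrown
away. We write $V_0$ for the space whose label has no non-zero entry.

\begin{enumerate}
\item Let $n$ be the least integer with $q^n\ge2d$, and put $\lm:=\lie$.
\item Repeat the following \emph{round}.
\begin{enumerate}
\item Start with the single space $\lm$, with empty label. For $i=1,\dots,n$,
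choose $x_i$ uniformly at random in the current $V_0$ and refine by $x_i$.
\item If some $V_\lambda$ with $\lambda\ne0$ has dimension $1$, replace $\lm$
by the centralizer in $\lm$ of $[V_\lambda,V_{-\lambda}]$. We then say that
the round \emph{succeeds}.
\item Otherwise, if $V_0=\lm$, test whether $\lm$ is abelian. If it is, go to
Step~3.
\end{enumerate}
\item Put $\lh:=\lm$, find its root spaces in $\lie$, and scale the root
vectors as described below.
\end{enumerate}

\paragraph{Correctness of the algorithm.}
Until Section~\ref{quotients} we take $\lz=0$. Reductive groups are connected
and defined over $k$, and $\Lie$ denotes the Lie algebra over $k$. We use two
standard facts about a reductive group $M$ \cite[\S\S9, 11, 13, 20]{Borel}.
\begin{itemize}
\item[(A)] If $s\in\Lie(M)$ is semisimple, then $C_M(s)^\circ$ is reductive,
with Lie algebra $\ker\ad s$. Its maximal tori are exactly the maximal tori of
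$M$ to which $s$ is tangent.
\item[(B)] If $M$ is split and $S$ is a split torus in $M$, then $C_M(S)$ is
split reductive of the same rank, and its Lie algebra is the fixed space
of~$S$.
\end{itemize}
The roots of a maximal torus are taken over $\bar k$, and $\bar\alpha$ denotes
the differential of the root $\alpha$. A root of a maximal $k$-torus is
\emph{rational} if the Frobenius map fixes it.

\begin{Lemma}\label{distinct}
The differentials of the roots of a maximal torus are non-zero and distinct.
In particular, $\Lie(M)$ is abelian only if $M$ is a torus.
\end{Lemma}
\begin{proof}
We have $\bar\alpha(h_\alpha)=2$. If $\beta\ne\alpha$, we may assume that
$\beta$ is no longer than $\alpha$. Then
$\bar\beta(h_\alpha)=\langle\beta,\alpha^\vee\rangle\in\{-2,-1,0,1\}$, and
none of these is $2$ modulo~$p$.
\end{proof}

Suppose that a round begins with $\lm=\Lie(M)$, where $M\le G$ is split
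reductive of rank $l$, as the first round does. Let $s_i$ be the semisimple
part of $x_i$, and put $M_0=M$ and $M_i=C_{M_{i-1}}(s_i)^\circ$. (These are
not computed, and $M_i$ need not be split.) The generalized eigenspaces of
$\ad x_i$ are the eigenspaces of $\ad s_i$. So by (A) and induction, after $i$
refinements we have
\begin{equation}\label{spaces}
V_\lambda=\{v\in\lm:[s_j,v]=\lambda_jv\text{ for all }j\le i\},
\qquad V_0=\Lie(M_i).
\end{equation}
In particular $x_{i+1}$ commutes with $s_1,\dots,s_i$, so the next refinement
is defined.

\begin{Lemma}\label{progress}
A successful round replaces $M$ by a split reductive subgroup of rank $l$ and
of smaller semisimple rank.
\end{Lemma}
\begin{proof}
Take a maximal $k$-torus $T$ of $M_n$. By (A) it is maximal in $M$, and every
$s_i$ lies in $\Lie(T)$. By (\ref{spaces}), $V_\lambda\otimes\bar k$ is the
sum of the root spaces for the roots $\alpha$ of $M$ with
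$(\bar\alpha(s_1),\dots,\bar\alpha(s_n))=\lambda$. As $\dim V_\lambda=1$,
there is just one such $\alpha$. It is rational, because its root space is
defined over $k$. Hence the image $S$ of $\alpha^\vee$ is a split torus.
Moreover $V_{-\lambda}$ spans the root space of $-\alpha$, so
$[V_\lambda,V_{-\lambda}]=kh_\alpha$.

Since $|\langle\beta,\alpha^\vee\rangle|\le3<p$, the element $h_\alpha$
centralizes the root space of $\beta$ exactly when
$\langle\beta,\alpha^\vee\rangle=0$, that is, when $S$ does. By (B) the new
$\lm$ is the Lie algebra of the split group $C_M(S)$. The roots of this group
are orthogonal to $\alpha$, so its semisimple rank is smaller.
\end{proof}

Thus at most $l$ rounds succeed. By Lemma~\ref{distinct}, a round leads to
Step~3 exactly when it begins with $M$ a torus, and then $\lm$ is a split
Cartan subalgebra.

\paragraph{The Chevalley basis.}
In Step~3, start with the single space $\lie$ and refine by each member of a
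basis of $\lh$. By Lemma~\ref{distinct} this gives $\lh$ and the root spaces
$kv_\alpha$, labelled by the functionals $\bar\alpha$.

One matrix now yields all products of root vectors. Put
$v=\sum_\alpha v_\alpha$, and write $\ad v$ in the basis formed by the
$v_\alpha$ and the basis of $\lh$. The terms of
$[v,v_\beta]=\sum_\alpha[v_\alpha,v_\beta]$ have distinct weights, so
$[v_\alpha,v_\beta]$ is the component of $[v,v_\beta]$ of weight
$\bar\alpha+\bar\beta$.

The labels tell us which roots are opposite. For $\beta\ne-\alpha$, the
relations (\ref{chev}) show that $\alpha+\beta$ is a root exactly when
$[v_\alpha,v_\beta]\ne0$, and the product tells us which root it is. We
therefore know the root strings, and hence $r_{\alpha\beta}$ and
$\langle\beta,\alpha^\vee\rangle$ as integers. Order the roots $\beta$
lexicographically by the vectors
$(\langle\beta,\alpha^\vee\rangle)_{\alpha\in\Phi}$. This defines a positive
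system. Take the positive roots $\gamma$ in increasing order. If
$\gamma=\alpha+\beta$ with $\alpha,\beta$ positive, choose one such pair and
put
$$e_\gamma=[e_\alpha,e_\beta]/(r_{\alpha\beta}+1).$$
Otherwise $\gamma$ is simple, and we put $e_\gamma=v_\gamma$. In both cases
let $e_{-\gamma}$ be the multiple of $v_{-\gamma}$ with
$\bar\gamma([e_\gamma,e_{-\gamma}])=2$.

To verify (\ref{chev}), take root vectors $e'_\gamma$ which satisfy it.
Multiplying each $e'_\gamma$ by $\chi(\gamma)$, for a homomorphism
$\chi:\mathbb Z\Phi\to k^*$, preserves the relations, so we may assume
$e'_\gamma=e_\gamma$ for simple $\gamma$. By induction
$e_\gamma=\pm e'_\gamma$ for all positive $\gamma$, and the normalization
gives $e_{-\gamma}=\pm e'_{-\gamma}$ with the same sign. Such changes of sign
also preserve (\ref{chev}). So the $e_\gamma$, with a basis of $\lh$ chosen as
in the introduction, form a Chevalley basis. If particular signs are wanted,
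they can be imposed by using extraspecial pairs $(\alpha,\beta)$, as in
\cite[\S4.2]{Carter}.

\section{Analysis of the algorithm}\label{analysis}

\paragraph{The number of rounds.}
We need two classical counts for a reductive group $M$ with $N$ roots.
\begin{itemize}
\item[(C)] The group $M$ has $q^N$ maximal $k$-tori
\cite[14.14]{Steinberg}, and $\Lie(M)$ has $q^N$ nilpotent elements
\cite{Springer}. Here $M$ need not be split, and the characteristic is
arbitrary.
\item[(D)] Let $M$ be split, and let its Weyl group $W$ act on the real span
$E$ of the roots, with degrees $\delta_i$. Put $D(w)=\det_E(1-w/q)>0$. The
Frobenius map acts on the roots of a maximal $k$-torus $T$ as an element
$w\in W$, defined up to conjugacy. The tori belonging to the class of $w$
number
$$\frac{|M(k)|}{|T(k)|\,|C_W(w)|}
=\frac{q^N\prod_i(1-q^{-\delta_i})}{D(w)\,|C_W(w)|}$$
\cite[\S\S2.9, 3.3]{Carter2}.
\end{itemize}
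Consider a round which begins with $\lm=\Lie(M)$.

\begin{Lemma}\label{uniform}
The sequence $(s_1,\dots,s_n)$ has the same distribution as the sequence
obtained by choosing a maximal $k$-torus $T$ of $M$ uniformly, and then $n$
elements of $\Lie(T)$ uniformly and independently.
\end{Lemma}
\begin{proof}
Both procedures give sequences in which each $s_i$ is a semisimple element of
$\Lie(M_{i-1})$. Fix such a sequence, and let $N_i$ be the number of roots of
$M_i$. The algebra $\Lie(M_{i-1})$ has $q^{l+N_{i-1}}$ elements. Those with
semisimple part $s_i$ are the sums of $s_i$ and a nilpotent element of
$\Lie(M_i)$, so by (C) there are $q^{N_i}$ of them. The algorithm therefore
produces our sequence with probability
$$\prod_{i=1}^n\frac{q^{N_i}}{q^{l+N_{i-1}}}
=\frac{q^{N_n}}{q^{N_0}}\cdot q^{-ln}.$$
By (A), $\Lie(T)$ contains all the $s_i$ exactly when $T$ is a maximal torus
of $M_n$. By (C) this holds for $q^{N_n}$ of the $q^{N_0}$ choices of $T$, and
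each of these yields our sequence with probability $q^{-ln}$.
\end{proof}

\begin{Lemma}\label{rational}
There is an absolute constant $c>0$ such that, if $M$ is split and not a
torus, at least a proportion $c$ of its maximal $k$-tori have a rational root.
\end{Lemma}
\begin{proof}
By (C) and (D), the class of a uniformly random torus is that of an element
$w\in W$ chosen with probability $\prod_i(1-q^{-\delta_i})/(|W|D(w))$. This
distribution is a product over the irreducible factors of $W$, so we may
assume that $W$ is irreducible. Then each degree is at least $2$ and occurs at
most twice, whence
$\prod_i(1-q^{-\delta_i})\ge1-2\sum_{j\ge2}5^{-j}=9/10$.

Let $F$ be the set of elements of $W$ which fix a root, and put $f=|F|/|W|$.
We claim that $f$ is bounded away from $0$. Since $1\in F$, we may ignore
finitely many $W$, and so assume that $W$ is classical of large rank. It then
consists of permutations, or signed permutations, of coordinate vectors
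$\epsilon_i$, and each $\epsilon_i-\epsilon_j$ is a root. The proportion of
permutations with at least two fixed points tends to $1-2\exp(-1)>0$, and two
given signs are both positive with probability at least $1/4$. The claim
follows.

Next, $D(w)=\sum_j(-q)^{-j}\operatorname{tr}(w,\Lambda^jE)$ has mean $1$ on
$W$, because $\Lambda^jE$ has no non-zero invariants for $j>0$. Indeed, an
element fixed by the reflection in $\alpha$ lies in $\Lambda^j(\alpha^\perp)$,
so is killed by contraction with $\alpha^\vee$, and the coroots span $E^*$.
By the Cauchy--Schwarz inequality the required proportion is at least
$$\frac9{10|W|}\sum_{w\in F}\frac1{D(w)}
\ \ge\ \frac9{10|W|}\cdot\frac{|F|^2}{\sum_{w\in W}D(w)}
\ =\ \frac9{10}f^2,$$
which is bounded away from $0$.
\end{proof}

\begin{Lemma}\label{success}
If $M$ is not a torus, the round succeeds with probability at least $c/2$, and
it runs the test in Step~2(c) with probability at most $1/(2d)$.
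\end{Lemma}
\begin{proof}
By (\ref{spaces}) both events depend only on the $s_i$, which we may generate
from a random $T$ as in Lemma~\ref{uniform}. Given $T$, a non-zero $k$-linear
map $\Lie(T)\to\bar k$ vanishes at all the $s_i$ with probability at most
$q^{-n}\le1/(2d)$. Applied to any one $\bar\alpha$, this bounds the
probability that $V_0=\lm$.

With probability at least $c$, the torus $T$ has a rational root $\alpha$, so
that $\lambda=(\bar\alpha(s_1),\dots,\bar\alpha(s_n))$ lies in $k^n$. The maps
$\bar\alpha$ and $\bar\alpha-\bar\beta$, for roots $\beta\ne\alpha$, are
non-zero by Lemma~\ref{distinct}, and there are at most $|\Phi|\le d$ of them.
So with probability at least $1/2$ none of them vanishes at all the $s_i$. In
that case $\lambda\ne0$ and $\dim V_\lambda=1$.
\end{proof}

By Lemmas~\ref{progress} and~\ref{success}, the expected number of rounds is
at most $2l/c+1$.

\paragraph{The cost of a refinement.}
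With Strassen's method, products, inverses and kernels of $d\times d$ matrices
take $O(d^\omega)$ operations, where $\omega=\log_27<3$
\cite[Chapter 16]{BCS}. Given $\ad x$, one change of basis yields its matrix
$X$ on each $V_\lambda$. Put $Y=X^{q^n}$. As $q^n\ge d$, this kills the
nilpotent part of $X$, and for $a\in k$ the generalized $a$-eigenspace of $X$
is $\ker(Y-a)$. The sum of these spaces is $\ker(Y^q-Y)$.

We separate them by Berlekamp's root-finding method \cite{Berlekamp}. Choose
$u\in k$ at random, split into the eigenspaces of $(Y+u)^{(q-1)/2}$ for
$0,1,-1$, and repeat on the pieces until $Y$ is scalar on each. A pass leaves
two eigenvalues $a\ne a'$ together only if
$(a+u)^{(q-1)/2}=(a'+u)^{(q-1)/2}$. This is a non-trivial equation of degree
less than $q/2$ in $u$, so it holds with probability less than $1/2$. There
are fewer than $d^2$ pairs to separate, so the expected number of passes is
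$O(\log d)$. Using repeated squaring, a refinement thus has expected cost
$O(d^\omega\log d\log q)$. Since $n=O(\log d)$, the $n$ refinements of a round
together cost $O(d^3\log q)$.

\paragraph{The cost of the adjoint matrices.}
One matrix $\ad x$ is obtained from the structure constants in $O(d^3)$
operations. We can obtain all $n$ matrices of a round within the same bound.
If $q^2>d$ this is clear, as $n\le3$. Otherwise we use the `four Russians'
device \cite{ADKF}. Put $b=\lfloor\frac12\log_qd\rfloor\ge1$, so that
$n\le2b+3$. Divide the input basis into $\lceil d/b\rceil$ blocks of size at
most $b$, and before the first round store $\ad y$ for every $y$ in the span
of each block. Since $d\le l+|\Phi|=O(l^2)$, this costs
$$O\bigl((d/b)\,q^b\,bd^2\bigr)=O(d^{3.5})=O(ld^3).$$
Each $\ad x_i$ is now a sum of $\lceil d/b\rceil$ stored matrices, so $n$ of
them cost $O(nd^3/b)=O(d^3)$.

\paragraph{The total.}
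Step~2(b) needs one Lie product, one adjoint matrix and one kernel, and so
costs $O(d^3)$. The test in Step~2(c) is done by computing $\ad y$ on $\lm$
for each $y$ in a basis of $\lm$, at cost $O(d^3\dim\lm)$. This is $O(ld^3)$
in the last round. In any other round its expected cost is $O(d^4/d)=O(d^3)$,
by Lemma~\ref{success}. Hence every round but the last has expected cost
$O(d^3\log q)$, whatever happened before it, and the expected number of rounds
is $O(l)$.

Step~3 uses at most $l+1$ adjoint matrices, at most $l$ refinements and one
change of basis. Comparing each sum of two labels with every label takes
$O(ld^3)$ operations, and the ordering and scaling take $O(d^3)$. Altogether
the expected cost is $O(ld^3\log q)$, which proves Theorem~\ref{mainthm} for
$\lie=\Lie(G)$, whether or not it is simple.

\section{Central quotients}\label{quotients}

Finally let $\lie=\Lie(G)/\lz$. Imagine running Step~2 on $\Lie(G)$, with the
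value of $n$ determined by $d=\dim\lie$. By Lemma~\ref{distinct}, $\lz$ lies
in $\Lie(T)$ for every maximal $k$-torus $T$. So it lies in every $\lm$ and
$V_0$ that occur, and meets the other $V_\lambda$ trivially.

The quotient map takes uniformly random elements to uniformly random elements,
and generalized eigenspaces onto generalized eigenspaces. It also respects the
centralizer in Step~2(b), since $\ad h_\alpha$ is diagonalizable. Moreover
$\lm/\lz$ is abelian only when $M$ is a torus, since
$[h_\alpha,e_\alpha]=2e_\alpha\notin\lz$. Thus a run on $\lie$ is the image of
a run on $\Lie(G)$, with the same probabilities, and it ends in a split Cartan
subalgebra.

Lemma~\ref{success} and the cost estimates used only that
$|\Phi|\le d=O(l^2)$, which remains true. The functionals $\bar\alpha$ vanish
on $\lz$, so they are still non-zero and distinct on $\lh$, and Step~3 is
unchanged. This proves Theorem~\ref{mainthm} in all cases.

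\begin{thebibliography}{99}

\bibitem{ADKF} V. L. Arlazarov, E. A. Dinic, M. A. Kronrod and
I. A. Farad\v zev, On economical construction of the transitive closure of a
directed graph, \emph{Soviet Math. Dokl.} 11 (1970), 1209--1210.

\bibitem{Berlekamp} E. R. Berlekamp, Factoring polynomials over large finite
fields, \emph{Math. Comp.} 24 (1970), 713--735.

\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, 2nd edition,
Springer, 1991.

\bibitem{BCS} P. B\"urgisser, M. Clausen and M. A. Shokrollahi,
\emph{Algebraic complexity theory}, Springer, 1997.

\bibitem{Carter} R. W. Carter, \emph{Simple groups of Lie type}, Wiley, 1972.

\bibitem{Carter2} R. W. Carter, \emph{Finite groups of Lie type: conjugacy
classes and complex characters}, Wiley, 1985.

\bibitem{CM} A. M. Cohen and S. H. Murray, An algorithm for Lang's Theorem,
\emph{J. Algebra} 322 (2009), 675--702.

\bibitem{CR} A. M. Cohen and D. A. Roozemond, Computing Chevalley bases in
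small characteristics, \emph{J. Algebra} 322 (2009), 703--721.

\bibitem{GIR} W. de Graaf, G. Ivanyos and L. R\'onyai, Computing Cartan
subalgebras of Lie algebras, \emph{Appl. Algebra Engrg. Comm. Comput.} 7
(1996), 339--349.

\bibitem{Lehrer} G. I. Lehrer, Rational tori, semisimple orbits and the
topology of hyperplane complements, \emph{Comment. Math. Helv.} 67 (1992),
226--251.

\bibitem{MW} K. Magaard and R. A. Wilson, Algorithmic construction of
Chevalley bases, \emph{LMS J. Comput. Math.} 15 (2012), 436--443. Our
references are to the version arXiv:1203.5228.

\bibitem{Rooz} D. A. Roozemond, Computing split maximal toral subalgebras of
Lie algebras over fields of small characteristic, arXiv:1108.2932.

\bibitem{Ryba} A. J. E. Ryba, Computer construction of split Cartan
subalgebras, \emph{J. Algebra} 309 (2007), 455--483.

\bibitem{Springer} T. A. Springer, The Steinberg function of a finite Lie
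algebra, \emph{Invent. Math.} 58 (1980), 211--215.

\bibitem{Steinberg} R. Steinberg, \emph{Endomorphisms of linear algebraic
groups}, Mem. Amer. Math. Soc. 80, 1968.

\end{thebibliography}
\end{document}
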